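\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathbb H}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sb}{\mathbf S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Scattering for the Quintic Wave Equation on $\R^2$ and the Shifted Wave Equation on the Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen and Staffilani proved that solutions of $\partial_t^2u-\Delta u=-u^5$ on $\R^2$ scatter if their initial data are radial and decay slightly faster than the scale-invariant rate. We deduce their theorem, without the radial assumption, from the inequality
\[
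 \int_\R\int_{\R^2}u^6\,dx\,dt\le 12\int_{\R^2}|x|\left(\frac12|\nabla u_0|^2+\frac12u_1^2+\frac16u_0^6\right)dx,
\]
which follows by adding two classical identities. Independently, we give a short proof of their Morawetz inequality and scattering theorem on $\Hm^n$.
\end{abstract}

\section{Introduction}

\paragraph{The quintic equation on the plane:} Our main subject is the Cauchy problem
\begin{equation}\label{NLW}
 \left\{\begin{array}{l}\partial_t^2u-\Delta u=-u^5,\quad (x,t)\in\R^2\times\R;\\
 (u,\partial_tu)|_{t=0}=(u_0,u_1).\end{array}\right.
\end{equation}
Its critical Sobolev space is $X=\dot H^{1/2}\times\dot H^{-1/2}(\R^2)$. Solutions are real-valued throughout. We write $\vec u=(u,\partial_tu)$, and $\Sb(t)$ denotes the linear flow acting on such pairs.

\paragraph{The shifted equation on hyperbolic spaces:} We also consider
\begin{equation}\label{HW}
 \left\{\begin{array}{l}\partial_t^2u-(\Delta_{\Hm^n}+\rho^2)u=-|u|^{p-1}u,\quad (x,t)\in\Hm^n\times\R;\\
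 (u,\partial_tu)|_{t=0}=(u_0,u_1),\end{array}\right.
\end{equation}
where $\rho=(n-1)/2$. Put $D=(-\Delta_{\Hm^n}-\rho^2)^{1/2}$ and $\tilde D=(1-\Delta_{\Hm^n})^{1/2}$. Let $H^{\sigma,\tau}$ be the space with norm $\|\tilde D^\sigma D^\tau f\|_{L^2}$, and let $X^\sigma=H^{\sigma-\frac12,\frac12}\times H^{\sigma-\frac12,-\frac12}$. The energy is
\[
 \EE=\frac12\|Du\|_{L^2}^2+\frac12\|\partial_tu\|_{L^2}^2+\frac1{p+1}\|u\|_{L^{p+1}}^{p+1},
\]
and the energy-critical exponent is $p_c=(n+2)/(n-2)$, with $p_c=\infty$ if $n=2$.

\paragraph{Previous results:} Scattering for \eqref{NLW} is classical when the energy density of the data is integrable against $1+|x|^2$, by the conformal conservation law \cite{GV87}. Tsutaya \cite{Ts} allowed slower decay for small data. The main theorem of Shen and Staffilani \cite[Theorem 6.1]{SS} allows slower decay for large radial data. Its proof has three stages. Pointwise bounds on $u$ and its derivatives are established outside a light cone. Tataru's transformation \cite{Ta} then carries the inside of a cone to $\Hm^2\times\R$, and the pointwise bounds control the transformed energy. Finally, a Morawetz inequality and a scattering theory for \eqref{HW}, developed in the same paper, are applied.

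In dimensions three and higher, Yang \cite{Y} bounded the space-time integral of the potential energy by means of the vector fields $r^\gamma(\partial_t+\partial_r)$ of Dafermos and Rodnianski \cite{DR}. Wei and Yang \cite{WY} point out that in the plane this method produces a lower order term of the wrong sign for $1<\gamma<2$. They use other vector fields, and assume finite conformal energy. See also \cite{HM} for a linear $r$-weighted estimate outside a planar obstacle. Li, Shen and Wei \cite{LSW} use a multiplier that generates dilations inside a large disk. For the data considered here they obtain $\int u^6dx=o(|t|^{-\kappa})$ for each $\kappa<1$, which just fails to be integrable in time. Their non-radial scattering theorem requires a power greater than $5$, and their radial one concerns the energy norm.

\paragraph{Main results:} The first statement contains the main theorem of \cite{SS}, in the improved form given at the end of Section 6 there. The data need not be smooth or radial.

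\begin{theorem}\label{main}
Let $A,\eps>0$, and suppose that almost everywhere on $\R^2$
\begin{equation}\label{decay}
 |\nabla u_0|,\,|u_1|\le A(1+|x|)^{-\frac32-\eps},\qquad |u_0|\le A(1+|x|)^{-\frac12-\eps}.
\end{equation}
Then \eqref{NLW} has a unique global solution $u$, and
\[
 \|u\|_{L^6(\R\times\R^2)}^6\le 12\pi\,(A^2+A^6)/\eps .
\]
There are pairs $(u_0^\pm,u_1^\pm)\in X$ such that $\|\vec u(t)-\Sb(t)(u_0^\pm,u_1^\pm)\|_X\to0$ as $t\to\pm\infty$.
\end{theorem}

Our proof makes no use of hyperbolic space. It therefore says nothing about the other scattering theorem of \cite{SS}, which we prove separately.

\begin{theorem}\label{hyp}
Let $2\le n\le6$, $1<p<p_c$ and $(u_0,u_1)\in X^1$. Then the solution of \eqref{HW} is global, conserves $\EE$, and satisfies
\begin{equation}\label{hmor}
 \iint|u|^{p+1}\,d\mu\,dt\le\frac{4(p+1)}{(n-1)(p-1)}\,\EE .
\end{equation}
There are pairs $(u_0^\pm,u_1^\pm)\in X^1$ such that $\|\vec u(t)-\Sb(t)(u_0^\pm,u_1^\pm)\|_{X^\sigma}\to0$ as $t\to\pm\infty$, for every $\sigma<1$.
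\end{theorem}

\paragraph{Main ideas:} For Theorem \ref{main} we add the dilation identity, which goes back to Morawetz \cite{M} (see also \cite{St}), to the local energy identity weighted by $r=|x|$. The resulting multiplier $r(u_t+u_r)+u/2$ is the case $\gamma=1$ of those in \cite{DR,Y}, and the closest earlier argument is Yang's. The observation made here is that this case survives in the plane. The coefficient of $u$ is constant, so no $u^2$ term appears in the time derivative, provided that one does not rewrite it in terms of $r^{1/2}u$. That rewriting is used only at a fixed time, where the extra term has the good sign. This one computation replaces all three stages described above.

For Theorem \ref{hyp} we replace the radial weight of \cite{IS,SS} by a horospherical coordinate. The Morawetz functional becomes an ordinary momentum, bounded by the energy through the factorization that underlies McKean's spectral bound \cite{McK}. The dual Strichartz estimate and the interpolation in our last step both occur in \cite{SS}. We note that together they already give scattering, so that no continuity argument is needed. The low regularity local theory of \cite{SS} is neither used nor reproved.

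\paragraph{Structure of this paper:} Section 2 recalls standard facts about \eqref{NLW}. Section 3 contains the key inequality, and Section 4 deduces Theorem \ref{main}. Section 5, which is independent of these, proves Theorem \ref{hyp}.

\section{Preliminary Results}

For a time interval $I$, set $\|v\|_{Z(I)}=\|v\|_{L^6(I\times\R^2)}+\sup_{t\in I}\|\vec v(t)\|_X$. We use Strichartz's estimate \cite{Str,GV95}: if $\partial_t^2v-\Delta v=G$ on $I$ and $t_0\in I$, then
\begin{equation}\label{stri}
 \|v\|_{Z(I)}\le C_0\left(\|\vec v(t_0)\|_X+\|G\|_{L^{6/5}(I\times\R^2)}\right),
\end{equation}
with $C_0$ absolute. As in \cite{SS}, a \emph{solution} of \eqref{NLW} on $I$ satisfies Duhamel's formula, with $\vec u\in C(I;X)$ and $u\in L^6(J\times\R^2)$ for all compact $J\subset I$. The next two lemmas are standard.

\begin{lemma}[Stability and uniqueness]\label{stab}
If $u,v$ are solutions on $I\ni0$ and $\int_I\int(u^6+v^6)\le K$, then $\|u-v\|_{Z(I)}\le C(K)\|\vec u(0)-\vec v(0)\|_X$.
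\end{lemma}
\begin{proof}
Define $\eta$ by $5C_0\eta^{2/3}=\frac12$. Starting from $0$, divide $I$ into at most $K/\eta+2$ intervals $J$ with $\int_J\int(u^6+v^6)\le\eta$. Since $|u^5-v^5|\le5(u^6+v^6)^{2/3}|u-v|$, H\"older's inequality and \eqref{stri} give $\|u-v\|_{Z(J)}\le2C_0\|\vec u(t_J)-\vec v(t_J)\|_X$, where $t_J$ is the endpoint of $J$ nearest to $0$. Now iterate.
\end{proof}

\begin{lemma}[Smooth solutions]\label{smooth}
If $u_0,u_1\in C_c^\infty(\R^2)$, then \eqref{NLW} has a global smooth solution, supported in $\{|x|\le R+|t|\}$ for some $R$.
\end{lemma}
\begin{proof}
By the classical local theory (see \cite{St}), such a solution exists as long as $\|\vec u\|_{H^2\times H^1}$ stays bounded. Conservation of energy bounds $\|u\|_{H^1}$ on bounded time intervals. Sobolev embedding gives $\|u^5\|_{H^1}\lesssim\|u\|_{L^{16}}^4\|u\|_{W^{1,4}}\lesssim\|u\|_{H^1}^4\|u\|_{H^2}$. The linear energy estimate and Gronwall's inequality thus exclude blow-up.
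\end{proof}

\section{A Morawetz Inequality on $\R^2$}

We write $r=|x|$ and $u_r=\frac xr\cdot\nabla u$, and define
\[
 W(u_0,u_1)=\int_{\R^2}r\left(\frac12|\nabla u_0|^2+\frac12u_1^2+\frac16u_0^6\right)dx .
\]

\begin{proposition}\label{key}
The solution in Lemma \ref{smooth} satisfies $\displaystyle\int_\R\int_{\R^2}u^6\,dx\,dt\le12\,W(u_0,u_1)$.
\end{proposition}
\begin{proof}
Let $e=\frac12|\nabla u|^2+\frac12u_t^2+\frac16u^6$, and put
\[
 W(t)=\int r\,e\,dx,\qquad P(t)=\int u_t\left(x\cdot\nabla u+\frac u2\right)dx .
\]

\emph{The sum $W+P$ decreases.} Since $\partial_te=\operatorname{div}(u_t\nabla u)$, we have $W'=-\int u_tu_r\,dx$. Next, $\int x\cdot\nabla f\,dx=-2\int f\,dx$ for $f\in C_c^\infty(\R^2)$, and therefore
\begin{align*}
 \int u_t\left(x\cdot\nabla u_t+\frac{u_t}2\right)dx&=-\frac12\int u_t^2\,dx,\\
 \int\Delta u\left(x\cdot\nabla u+\frac u2\right)dx&=-\int\left(\frac32|\nabla u|^2+\frac12x\cdot\nabla|\nabla u|^2\right)dx=-\frac12\int|\nabla u|^2dx,\\
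 -\int u^5\left(x\cdot\nabla u+\frac u2\right)dx&=\left(\frac13-\frac12\right)\int u^6\,dx=-\frac16\int u^6\,dx .
\end{align*}
The left sides add up to $P'$, so $P'=-\int e\,dx$. As $|u_tu_r|\le\frac12(u_t^2+|\nabla u|^2)$, we obtain
\begin{equation}\label{mono}
 (W+P)'=-\int(e+u_tu_r)\,dx\le-\frac16\int u^6\,dx .
\end{equation}

\emph{The sum $W+P$ is nonnegative.} Let $h=u_r+\frac u{2r}$. The function $1/r$ is locally integrable, and integration by parts in polar coordinates gives $\int uu_r\,dx=-\frac12\int\frac{u^2}r\,dx$. Hence
\[
 \int rh^2\,dx=\int\left(ru_r^2+uu_r+\frac{u^2}{4r}\right)dx=\int\left(ru_r^2-\frac{u^2}{4r}\right)dx\le\int r|\nabla u|^2dx .
\]
It follows that $|P|=\left|\int r\,u_th\,dx\right|\le\frac12\int r(u_t^2+h^2)\,dx\le W$.

Integrating \eqref{mono} now yields $\int_0^\infty\int u^6\le6\,(W(0)+P(0))$. Applied to $u(x,-t)$, the same bound reads $\int_{-\infty}^0\int u^6\le6\,(W(0)-P(0))$. Add the two.
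\end{proof}

\section{Scattering for the Quintic Equation}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{decay},
\[
 W(u_0,u_1)\le2\pi\int_0^\infty\left(A^2(1+r)^{-1-2\eps}+\frac{A^6}6(1+r)^{-1-6\eps}\right)dr\le\frac{\pi(A^2+A^6)}\eps .
\]
Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin. Let $(u_{0,k},u_{1,k})$ be the mollification of $\chi(x/k)(u_0,u_1)$ at scale $1/k$. Since $|\nabla(\chi(x/k))|\lesssim(1+|x|)^{-1}$, these pairs satisfy \eqref{decay} with $A$ replaced by a constant independent of $k$. Moreover $(u_{0,k},\nabla u_{0,k},u_{1,k})\to(u_0,\nabla u_0,u_1)$ almost everywhere. By dominated convergence, this limit also holds in $L^4\times L^{4/3}\times L^{4/3}$, and $W(u_{0,k},u_{1,k})\to W(u_0,u_1)$. The Sobolev embedding $L^{4/3}\hookrightarrow\dot H^{-1/2}$ shows that the data converge in $X$.

By Proposition \ref{key}, the corresponding smooth solutions are bounded in $L^6(\R\times\R^2)$. By Lemma \ref{stab}, they form a Cauchy sequence in $Z(\R)$. Their fifth powers converge in $L^{6/5}$, so by \eqref{stri} the limit $u$ is a global solution with data $(u_0,u_1)$. It is unique by Lemma \ref{stab}, and it satisfies $\|u\|_{L^6}^6\le12\,W(u_0,u_1)$, which gives the stated bound.

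Finally, $\Sb(t)$ is unitary on $X$, so \eqref{stri} gives
\[
 \|\Sb(-t_2)\vec u(t_2)-\Sb(-t_1)\vec u(t_1)\|_X\le C_0\|u\|_{L^6([t_1,t_2]\times\R^2)}^5 .
\]
Thus $\Sb(-t)\vec u(t)$ has limits $(u_0^\pm,u_1^\pm)$ in $X$ as $t\to\pm\infty$.
\end{proof}

\section{The Shifted Wave Equation on the Hyperbolic Spaces}

\subsection{Preliminary Results}

In this section $F(u)=-|u|^{p-1}u$, $\HH=H^{0,1}\times L^2$, and $S(t)$ is the first component of $\Sb(t)$. The flow $\Sb(t)$ is unitary on $\HH$ and on each $X^\sigma$. On the spectral subspace $D\le1$ the $X^\sigma$ norms are all equivalent and dominate the $\HH$ norm. On $D\ge1$ the $X^1$ and $\HH$ norms are equivalent. Therefore
\begin{equation}\label{norms}
 \|U\|_{X^1}\simeq\|U\|_{X^\sigma}+\|U\|_\HH\qquad(\sigma\le1).
\end{equation}
We quote three linear estimates from Anker, Pierfelice and Vallarino \cite[Sections 3 and 6]{APV}.
\begin{itemize}
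\item[(a)] If $1<q<m<\infty$ and $\alpha\ge\frac nq-\frac nm$, then $\|f\|_{L^m}\lesssim\|\tilde D^\alpha f\|_{L^q}$.
\item[(b)] If $2<q<p_c+1$, then $\|f\|_{L^q}\lesssim\|Df\|_{L^2}$.
\item[(c)] Let $2\le a<\infty$ and $2<q<\infty$ satisfy $\frac2a>(n-1)(\frac12-\frac1q)$, and set $\beta(q)=\frac{n+1}2(\frac12-\frac1q)$. Then the following Strichartz estimate and its dual hold, uniformly in the interval $I$:
\[
 \|S(t)U\|_{L^a(\R;L^q)}\lesssim\|U\|_{X^{\beta(q)}},\qquad
 \left\|\int_I\Sb(-t)(0,G(t))\,dt\right\|_{X^{1-\beta(q)}}\lesssim\|G\|_{L^{a'}(I;L^{q'})}.
\]
\end{itemize}

\subsection{Local Theory}

Let $Y(I)=L^{p_c}(I;L^{2p})\cap L^\infty(I;L^{p+1})$.

\begin{lemma}\label{local}
Under the hypotheses of Theorem \ref{hyp}, equation \eqref{HW} has a unique solution in $Y(I)$, where $I=[-T,T]$ and $T>0$ depends only on an upper bound for $\|(u_0,u_1)\|_{X^1}$. It satisfies $\vec u\in C(I;X^1)$ and $(0,F(u))\in L^1(I;X^1)$.
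\end{lemma}
\begin{proof}
We claim that $\|S(t)U\|_{Y(\R)}\lesssim\|U\|_{X^1}$. The $L^\infty L^{p+1}$ bound follows from (b), and so does the other bound if $n=2$. If $3\le n\le6$, then $p_c\ge2$. Put $\theta=\frac12-\frac1{2p}<\frac2{n+2}$, and define $q\in(2,2p)$ by $\frac12-\frac1q=\frac{n-2}{n-1}\theta$. Then
\[
 (n-1)\left(\frac12-\frac1q\right)=(n-2)\theta<\frac2{p_c},\qquad
 \beta(q)+\frac nq-\frac n{2p}=\frac{n+2}2\,\theta<1 .
\]
The claim follows from (c), applied to $\tilde D^{1-\beta(q)}U$ with $a=p_c$, and (a).

The dual of (b) gives $\|(0,G)\|_{X^1}\lesssim\|G\|_{L^2}+\|D^{-1}G\|_{L^2}\lesssim\|G\|_{L^2}+\|G\|_{L^{(p+1)/p}}$. For $T\le1$, H\"older's inequality then yields
\[
 \|(0,F(u)-F(v))\|_{L^1(I;X^1)}\lesssim T^{1-p/p_c}\left(\|u\|_{Y(I)}+\|v\|_{Y(I)}\right)^{p-1}\|u-v\|_{Y(I)} .
\]
By the claim and Minkowski's inequality, the Duhamel map is a contraction on a ball of $Y(I)$ when $T$ is small. The same estimate on short subintervals gives uniqueness.
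\end{proof}

\begin{remark}
Since $(0,F(u))\in L^1(I;X^1)$, Minkowski's inequality places $u$ in every space $L^a(I;L^q)$ for which a homogeneous Strichartz estimate holds with data in some $X^\sigma$, $\sigma\le1$. Thus $u$ is also the solution as defined in \cite{SS}, at each level of regularity used there.
\end{remark}

\subsection{Energy Conservation and the Morawetz Inequality}

\begin{proposition}\label{hkey}
On its maximal lifespan, $u$ conserves $\EE$ and satisfies \eqref{hmor}.
\end{proposition}
\begin{proof}
Use the upper half-space model with height $e^{-s}$. In the coordinates $(s,y)\in\R\times\R^{n-1}$ the metric is $ds^2+e^{2s}|dy|^2$, and $d\mu=e^{2\rho s}\,ds\,dy$. Let $B=\partial_s+\rho$. If $w=e^{\rho s}v$, then
\[
 e^{\rho s}Bv=w_s,\qquad e^{\rho s}(\Delta_{\Hm^n}+\rho^2)v=w_{ss}+e^{-2s}\Delta_yw .
\]
For test functions we obtain $\|Dv\|_{L^2}^2=\int(w_s^2+e^{-2s}|\nabla_yw|^2)\,ds\,dy$. By density,
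\begin{equation}\label{B}
 \|Bv\|_{L^2}\le\|Dv\|_{L^2}\qquad\hbox{for all }v\in H^{0,1}.
\end{equation}

Let $v$ solve $v_{tt}+D^2v=G$, where the data and $G$ are test functions. Then $v$ is smooth and compactly supported in space. With $\langle\cdot,\cdot\rangle$ the inner product of $L^2(d\mu)$, integration by parts gives
\begin{align*}
 \frac d{dt}\langle v_t,Bv\rangle=\frac d{dt}\int w_tw_s\,ds\,dy
 &=\langle G,Bv\rangle+\int e^{-2s}(\Delta_yw)\,w_s\,ds\,dy\\
 &=\langle G,Bv\rangle-\int e^{-2s}|\nabla_yw|^2\,ds\,dy .
\end{align*}
Together with the linear energy identity, this shows that for $t_1<t_2$
\begin{equation}\label{lin}
 \langle v_t,Bv\rangle\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\langle G,Bv\rangle\,dt,\qquad
 \frac12\|\vec v\|_\HH^2\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\langle G,v_t\rangle\,dt .
\end{equation}
By \eqref{B} and the linear energy estimate, every term here depends continuously on the data in $\HH$ and on $G\in L^1L^2$. Hence \eqref{lin} holds for $v=u$ and $G=F(u)$.

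The function $F(u)u_t=-\partial_t|u|^{p+1}/(p+1)$ is integrable on $[t_1,t_2]\times\Hm^n$, so the second formula in \eqref{lin} is the conservation of $\EE$. For almost every $t$ we have $F(u)\in L^2$. At such times both $e^{2\rho s}|u|^{p+1}$ and
\[
 \partial_s\left(e^{2\rho s}|u|^{p+1}\right)=-e^{2\rho s}\left[(p+1)F(u)Bu+\rho(p-1)|u|^{p+1}\right]
\]
belong to $L^1(ds\,dy)$, so the latter has integral zero. The first formula in \eqref{lin} becomes
\[
 \frac{\rho(p-1)}{p+1}\int_{t_1}^{t_2}\int|u|^{p+1}\,d\mu\,dt\le-\langle u_t,Bu\rangle\Big|_{t_1}^{t_2}\le2\EE,
\]
where the last step uses \eqref{B}. This is \eqref{hmor}.
\end{proof}

\subsection{Proof of Theorem \ref{hyp}}

Let $I$ be the maximal lifespan. By Proposition \ref{hkey},
\[
 \|F(u)\|_{L^2(I;L^{(p+1)/p})}^2=\int_I\|u\|_{L^{p+1}}^{2p}\,dt\le\big((p+1)\EE\big)^{\frac{p-1}{p+1}}\int_I\int|u|^{p+1}\,d\mu\,dt<\infty .
\]
The pair $(a,q)=(2,p+1)$ is allowed in (c), because $\frac12-\frac1{p+1}<\frac1n$. Put $\sigma_0=1-\beta(p+1)$. The dual estimate in (c) shows that
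\[
 V(t):=\Sb(-t)\vec u(t)=(u_0,u_1)+\int_0^t\Sb(-\tau)(0,F(u(\tau)))\,d\tau
\]
is bounded in $X^{\sigma_0}$, and has limits $(u_0^\pm,u_1^\pm)$ in $X^{\sigma_0}$ at the two ends of $I$. Conservation of energy bounds $V$ in $\HH$. By \eqref{norms}, $V$ and $\vec u$ are bounded in $X^1$, so $I=\R$ by Lemma \ref{local}. The limits belong to $X^1$ by weak compactness. Convergence in $X^\sigma$ follows by interpolation between $X^{\sigma_0}$ and $X^1$ if $\sigma_0<\sigma<1$, and by inclusion if $\sigma\le\sigma_0$. \qed

\end{document}
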